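\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wL}{\widetilde L}
\newcommand{\wP}{\widetilde P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Block diagonalization of singular Dirac operators]{Block Diagonalization of Singular Dirac Operators: the Sharp Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

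\begin{abstract}
We show that a Dirac operator $L$ on $[0,2\pi]$ with regular boundary conditions is similar to an orthogonal direct sum of matrices, all but one of size two. The similarity transform is a compact perturbation of an explicit one. The potential may be a summable function, or a distribution whose rearranged Fourier coefficients (after the explicit transform) satisfy $\limsup w^*(k)\log k<1/4$. The constant is sharp: at $1/4$ the operator $iL$ need not generate a semigroup. We also determine the Schatten class of the compact part of the transform.
\end{abstract}
\maketitle

\section{Introduction}

Once a non-self-adjoint Dirac operator is known to be similar to an orthogonal direct sum of small matrices, its spectrum, its spectral expansions and the associated evolution can be read off the blocks. Baskakov, Krishtal and Uskova \cite{BKU} proved such a similarity for square summable potentials. We ask how singular the potential may be, and how the singularity affects the similarity transform.

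Our main result, Theorem \ref{main}, gives the similarity for summable potentials and for distributions whose Fourier coefficients, arranged in decreasing order, are eventually bounded by $c/\log k$ with $c<1/4$. Theorem \ref{sharp} shows that the constant cannot be improved. Theorem \ref{schatten} identifies the Schatten class of the transform. The consequences for the spectrum, the spectral decompositions and the group $e^{itL}$ are in Corollary \ref{cons}.

We work in $\HH=L^2([0,2\pi],\CC^2)$ with the operator
\begin{equation}\label{dirac}
Ly=i\sigma_3y'-Py,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
P=\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix},
\end{equation}
subject to arbitrary Birkhoff regular boundary conditions. These can be written as
\begin{equation}\label{bc}
\begin{pmatrix}y_1(0)\\y_2(2\pi)\end{pmatrix}
=M\begin{pmatrix}y_1(2\pi)\\y_2(0)\end{pmatrix},\qquad \det M\ne0.
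\end{equation}
The periodic, anti-periodic and Dirichlet conditions correspond to $M=I$, $M=-I$ and $M=\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $P\in L^1$, the domain of $L$ consists of the absolutely continuous $y$ that satisfy \eqref{bc} and $Ly\in\HH$. For distributions, $L$ is defined in Section \ref{prelim}.

In \cite{DM10,DM12}, Djakov and Mityagin proved that for $P\in L^2$ the spectral projections of $L$ form a Riesz basis. The method of similar operators was applied to this problem in \cite{BDS}. In \cite[Theorem 2.2]{BKU}, it yields the block diagonal form for a full matrix $P\in L^2$ and the three classical boundary conditions. The transform there is $W(I+U)$, with $W$ explicit and $U$ Hilbert--Schmidt.

In \cite{LM16,SaSa15,SaSh}, the Riesz basis property (with parentheses, in general) was extended to $P\in L^1$, and the group was constructed in \cite{SaSa19}. For $P\in L^p$, $1<p\le2$, estimates in $\ell^{p'}$ for eigenvalues and eigenfunctions can be found in \cite{LM20,SaSh}. Thus, for summable potentials, what we add is the compactness of $U$ and its exact Schatten class.

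In \cite{MS}, Mityagin and Siegl recently obtained the Riesz basis property for distributions. They assume Dirichlet conditions, $p_1=p_4=0$, and Fourier coefficients of size $O(|k|^{-\alpha})$, $\alpha>0$. They suggest that coefficients in $\ell^r$, $r<\infty$, should suffice. Periodic potentials of the latter kind also occur in work on the mKdV equation \cite{KM}.

We confirm this suggestion for all regular boundary conditions, and go past every $\ell^r$ to the exact logarithmic threshold. Several of our tools are known. The Hankel structure of the perturbation is used in \cite{DM10,DM12,MS}, and shifted norms in \cite{Po}. Carleson's theorem was applied to Dirac eigenfunctions in \cite{LM20}. The link between truncated Hankel matrices and the bilinear Hilbert transform is from \cite{BB}. To reach the sharp constant, we split the perturbation into two triangular parts, as one does with paraproducts \cite{Bo}. Hardy's inequality bounds each part, and one of their two mixed products turns out to be negligible.

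Section \ref{prelim} contains the notation and the statements. Section \ref{harm} provides two estimates from harmonic analysis, and Section \ref{resolv} the bounds for the resolvent. The similarity transform is built in Section \ref{final}, and its Schatten class is found in Section \ref{secschatten}. The counterexamples are in Section \ref{secsharp} and the spectral consequences in Section \ref{secgroup}.

\section{Notation and preliminaries}\label{prelim}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and set $\jb k=\max\{1,|k|\}$. A sequence $f$ on $\ZZ$ is identified with the periodic distribution $\sum f(k)e^{ikx}$. Thus $\|f\|_{\ell^p}$ is the norm of the sequence, $\|f\|_{L^p}$ is the norm of the function with respect to $dx/2\pi$, and $\|f\|_{H^s}=\|\jb k^sf\|_{\ell^2}$. The Schatten classes are denoted by $\Sp_r$, and the compact operators by $\Sp_\infty$. Let $P_n$ be the orthogonal projection onto $\HH_n=e^{inx}\CC^2$, and let $P_{(m)}=\sum_{|n|\le m}P_n$, with range $\HH_{(m)}$.

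If $f(k)\to0$ as $|k|\to\infty$, we let $f^*(1)\ge f^*(2)\ge\dots$ be the decreasing rearrangement of $|f(k)|$, and put
\[
\kappa(f)=\limsup_{k\to\infty}f^*(k)\log k.
\]
Note that $\kappa(f)=0$ if $f\in\ell^r$ for some $r<\infty$.

We first remove $p_1$, $p_4$ and the boundary conditions. Let
\[
P_{\rm d}(x)=\begin{pmatrix}p_1(2\pi-x)&0\\0&p_4(x)\end{pmatrix},\qquad
P_{\rm o}(x)=\begin{pmatrix}0&p_2(2\pi-x)\\p_3(x)&0\end{pmatrix},
\]
and $\Phi(x)=\exp(i\int_0^xP_{\rm d})$. Fix a matrix $T$ with $e^{2\pi iT}=\Phi(2\pi)^{-1}M$ whose eigenvalues have real parts in $[0,1)$. Put
\begin{equation}\label{q}
G(x)=\Phi(x)e^{ixT},\qquad q(x)=G(x)^{-1}P_{\rm o}(x)G(2\pi-x),\qquad w(k)=\widehat q(k).
\end{equation}
Define an invertible operator $W$ in $\HH$ by $(Wh)(x)=(f_1(2\pi-x),f_2(x))$, where $f=Gh$. Finally, let
\[
(Af)(k)=(k+T)f(k),\qquad (Qf)(k)=\sum_{l\in\ZZ}w(k+l)f(l).
\]
We call $Q$ the Hankel operator with symbol $w$. As an operator in $\HH$, $A$ has domain $H^1$.

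\begin{lem}
If $P\in L^1$, then $\wL=W^{-1}LW$ is the operator $A-Q$, defined on the periodic absolutely continuous $h$ with $(A-Q)h\in\HH$.
\end{lem}

\begin{proof}
In terms of $f(x)=(y_1(2\pi-x),y_2(x))$, the expression \eqref{dirac} becomes $-if'-P_{\rm d}f-P_{\rm o}f(2\pi-\cdot)$, and \eqref{bc} becomes $f(2\pi)=Mf(0)$. We have $-iG'=P_{\rm d}G+GT$, $G(0)=I$ and $G(2\pi)=M$. Hence $f=Gh$ leads to $-ih'+Th-q\,h(2\pi-\cdot)=(A-Q)h$ with periodic conditions.
\end{proof}

Stechkin's inequality \cite[Chapter 6]{EG} says that, for $1<r<\infty$,
\begin{equation}\label{stechkin}
\|\widehat{gh}\|_{\ell^r}\le C_r(\|g\|_{L^\infty}+\operatorname{Var}g)\|\widehat h\|_{\ell^r}.
\end{equation}
Since $G^{\pm1}$ have bounded variation, $w\in\ell^r$ if and only if $\widehat p_2,\widehat p_3\in\ell^r$.

From now on $p_1,p_4\in L^1$, while $p_2,p_3$ may be any distributions for which \eqref{q} defines a periodic distribution $q$. By \eqref{stechkin}, this includes all $p_2,p_3$ with coefficients in some $\ell^r$, $r<\infty$. If $M=I$ and $p_1=p_4=0$, it includes all periodic distributions, because then $T=0$, $G=I$ and
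\begin{equation}\label{wper}
w(k)=\begin{pmatrix}0&\widehat p_2(-k)\\ \widehat p_3(k)&0\end{pmatrix}.
\end{equation}
Whenever $Q$ is bounded from $H^{1/2}$ to $H^{-1/2}$, we define the form sum
\begin{equation}\label{formsum}
\wL=A-Q\ \text{ on }\ \{h\in H^{1/2}:(A-Q)h\in\HH\},\qquad L=W\wL W^{-1}.
\end{equation}
We shall see that this applies if $\kappa(w)<\infty$. Remark \ref{natural} explains why it is the natural definition.

\begin{defn}
A pair $(U,V)$ of compact operators in $\HH$ is \emph{diagonalizing} for $L$ if $I+U$ is invertible, $V$ leaves $\HH_{(m)}$ and all $\HH_n$, $|n|>m$, invariant for some $m$, and
\[
L=W(I+U)(A-V)(I+U)^{-1}W^{-1},
\]
with equality of domains.
\end{defn}

In this situation $A-V$ is the orthogonal direct sum of one matrix of size $4m+2$ and the $2\times2$ matrices $n+T-V_n$, $|n|>m$, where $V_n\to0$. We can now state our results.

\begin{thm}\label{main}
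The operator $L$ has a diagonalizing pair if either
\[
{\rm(a)}\ \ P\in L^1,\qquad\text{or}\qquad{\rm(b)}\ \ \kappa(w)<\tfrac14.
\]
\end{thm}

\begin{thm}\label{schatten}
Assume {\rm(a)} or {\rm(b)}, and let $1<r<\infty$.
\begin{enumerate}
\item If $w\in\ell^r$, there is a diagonalizing pair with $U,V\in\Sp_r$.
\item Suppose that $P\in L^1$ or $\kappa(w)=0$. If some diagonalizing pair has $U\in\Sp_r$, then $w\in\ell^r$.
\item There is a diagonalizing pair with $U\in\Sp_1$ if and only if $w=0$.
\end{enumerate}
\end{thm}

For example, $P\in L^p$, $1<p\le2$, gives $U,V\in\Sp_{p'}$. For $P\in L^1$, the Hilbert--Schmidt conclusion of \cite{BKU} holds exactly when $p_2,p_3\in L^2$.

\begin{thm}\label{sharp}
Let $M=I$ and $p_1=p_4=0$. There are $p_2,p_3\in\bigcap_{s>0}H^{-s}$ with $\kappa(w)=1/4$ such that $L$ has compact resolvent and the imaginary parts of its eigenvalues are unbounded above and below. In particular, $L$ is not similar to a bounded perturbation of $A$, and neither $iL$ nor $-iL$ generates a $C_0$-semigroup.

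The same behavior occurs for some $w=w'+w''$ with $\kappa(w')=0$ and $\|w''\|_{L^1}<\infty$.
\end{thm}

So the two classes in Theorem \ref{main} cannot be merged into one linear space. By rescaling, the threshold on an interval of length $\omega$ is $\pi/(2\omega)$.

\section{Two estimates from harmonic analysis}\label{harm}

Let $\gamma$ be the positively oriented boundary of a rectangle of horizontal width less than $1$ with $\sigma(T)$ in its interior. Its integer translates enclose disjoint regions. Throughout, $\zeta\in\gamma$, and all constants and limits are uniform in $\zeta$. The operator $R=(A-\zeta)^{-1}$ multiplies a sequence by
\[
R(k)=(k+T-\zeta)^{-1};\qquad R(k)=k^{-1}I+O(k^{-2}),\quad k\neq0.
\]
It is the convolution with $g_\zeta(x)=2\pi i(I-e^{2\pi i(\zeta-T)})^{-1}e^{ix(\zeta-T)}$, $0<x<2\pi$.

Let $B_0=\{|k|\le1\}$ and $B_j=\{2^{j-1}<|k|\le2^j\}$ for $j\ge1$. Let $E_j$ be the restriction of sequences to $B_j$, and put $E_{\le j}=\sum_{i\le j}E_i$, $E_{<j}=E_{\le j}-E_j$ and $E_{\le\infty}=I$. Since $g_\zeta$ has bounded variation, its partial Fourier sums are uniformly bounded. Hence
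\begin{equation}\label{saw}
\|RE_{\le j}\|_{L^1\to L^\infty}\le C,\qquad 0\le j\le\infty.
\end{equation}

Given matrix-valued sequences $v_n$, we write $[v_n]$ for the block matrix with $v_n(k)$ in position $(n+k,n)$. Columns for which $v_n$ is not specified are zero. We estimate such a matrix through its action on sequences $f$ of row vectors, $f\mapsto(\sum_kf(n+k)v_n(k))_n$.

\begin{lem}\label{carleson}
The following sublinear operator is bounded on $\ell^2$:
\[
\mathcal Cf(n)=\sup_{N,x}\Big|\sum_{0<|k|\le N}\frac{f(n+k)e^{ikx}}k\Big|+\sum_k\frac{|f(n+k)|}{\jb k^2}.
\]
If $v_n=\sum_{0\le j\le\infty}RE_{\le j}t_{n,j}$ and $\epsilon_n=\sum_j\|t_{n,j}\|_{L^1}$ is bounded and tends to zero, then $[v_n]$ is compact, with norm at most $C\sup\epsilon_n$.
\end{lem}

\begin{proof}
We use the Carleson--Hunt theorem in the following form (see \cite{LM20}):
\[
\sum_nh^\sharp(n)^2\le C\|h\|_{L^2}^2,\qquad h^\sharp(n)=\sup_{0\le x\le2\pi}\Big|\int_0^xh(t)e^{-int}dt\Big|.
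\]
Let $h=\sum f(k)e^{ikx}$. The function $\sum_{k\ne0}f(n+k)e^{ikx}/k$ has mean zero and derivative $i(he^{-inx}-f(n))$. So it is bounded by $Ch^\sharp(n)$, and so are its Fej\'er means. Its $N$th partial sum differs from its $N$th Fej\'er mean by at most $(N+1)^{-1}\sum_{|k|\le N}|f(n+k)|$. The Hardy--Littlewood maximal theorem now gives the first claim.

Writing $t_{n,j}(k)$ as a Fourier integral, we get $|\sum_kf(n+k)v_n(k)|\le C\epsilon_n\,\mathcal Cf(n)$. This gives the norm bound, and shows that $[v_n]$ is the norm limit of its truncations to finitely many columns.
\end{proof}

From now on, $w_n(k)=w(2n+k)$.

\begin{lem}\label{linear}
If $w(k)\to0$, then $[Rw_n]$ is compact, with norm at most $C\|w\|_{\ell^\infty}$. If $1<r<\infty$, then $\|[Rw_n]\|_{\Sp_r}\le C_r\|w\|_{\ell^r}$.
\end{lem}

\begin{proof}
The block in position $(l,n)$ is $R(l-n)w(l+n)$. The bilinear map $(h,w)\mapsto(h(l-n)w(l+n))_{l,n}$ is clearly bounded as a map
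\[
\ell^1\times\ell^1\to\Sp_1,\qquad\ell^2\times\ell^2\to\Sp_2,\qquad\ell^1\times c_0\to\Sp_\infty.
\]
By interpolation, it maps $\ell^{\min\{r,r'\}}\times\ell^r$ to $\Sp_r$. This proves the second claim.

For the first, it suffices to bound the scalar matrix $(w(l+n)/(l-n))_{l\ne n}$ by $C\|w\|_{\ell^\infty}$; compactness follows by approximation. By the Lacey--Thiele theorem \cite{LT}, the transform ${\rm p.v.}\int F_1(x+t)F_2(x-t)\,dt/t$ is bounded from $L^2(\RR)\times L^2(\RR)$ to $L^1(\RR)$. Take a smooth even $\phi$, supported in $(-\frac14,\frac14)$, with integral $1$. For finitely supported $f_1,f_2$, let $F_i=\sum f_i(l)\phi(\cdot-l)$. Integrate the transform against the function equal to $w(k)$ for $|2x-k|<\frac12$. The result is
\[
\sum_{l,n}w(l+n)f_1(l)f_2(n)h(l-n),\qquad h(k)={\rm p.v.}\iint\frac{\phi(a)\phi(b)}{k+a-b}\,da\,db.
\]
Since $h(0)=0$ and $h(k)-1/k$ is summable over $k\neq0$, the bound follows.
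\end{proof}

\section{Estimates of the resolvent}\label{resolv}

Let $Q_n$ be the Hankel operator with symbol $w_n$. The shift $f\mapsto f(n+\cdot)$ transforms $A-Q-n-\zeta$ into
\[
A-Q_n-\zeta=(I-Q_nR)(A-\zeta).
\]
Our goal is to invert $I-Q_nR$ for large $|n|$. If $w$ is finitely supported, then
\begin{equation}\label{finite}
\|RQ_nR\|_{\ell^\infty\to\ell^1}\le C\sum_{k,l}\frac{|w(2n+k+l)|}{\jb k\jb l}=O\Big(\frac{\log|n|}{|n|}\Big).
\end{equation}

\subsection{Local averages of the symbol}
Assume $\kappa(w)<\infty$ and set
\begin{gather*}
\alpha_j(n)^2=2^{-j}\sum_{|k|\le2^{j+1}}|w_n(k)|^2,\qquad a_j^2=2^{-j}\sum_{k\le2^{j+3}}w^*(k)^2,\\
\mu(n)=\sup_j\alpha_j(n),\qquad \eta_n^2=\sum_j\alpha_j(n)^2\asymp\sum_k\frac{|w_n(k)|^2}{\jb k}.
\end{gather*}
Then $\alpha_j(n)\le a_j\le C/(j+1)$. The Hardy--Littlewood maximal operator $\mathcal M$ satisfies $(\mathcal Mf)^*(N)\le CN^{-1}\sum_{k\le N}f^*(k)$; see \cite[Chapter 3, Theorem 3.8]{BS}. Since $\mu(n)^2\le C\mathcal M(|w|^2)(2n)$, we obtain
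\begin{equation}\label{mu}
\mu^*(2^j)\le Ca_j.
\end{equation}
Enumerate $\ZZ$ as $n_1,n_2,\dots$ so that $\mu(n_i)$ is non-increasing, and put $J_{n_i}=\lceil2\log_2(i+1)\rceil$. By \eqref{mu},
\begin{equation}\label{J}
\sum_n2^{-J_n}<\infty,\qquad\alpha_j(n)\le\frac C{\max\{j,J_n\}},\qquad\eta_n^2\le\frac C{J_n}.
\end{equation}
In particular, $J_n\to\infty$ and $\eta_n\to0$ as $|n|\to\infty$.

Let $Q_{n,j}$ be the Hankel operator whose symbol is $w_n$ restricted to $|k|\le2^{j+1}$. Then $E_{\le j}Q_nE_{\le j}=E_{\le j}Q_{n,j}E_{\le j}$. A Hankel operator is the reflection $x\mapsto-x$ followed by a multiplication, so
\begin{equation}\label{Qj}
\|Q_{n,j}\|_{L^2\to L^1}+\|Q_{n,j}\|_{L^\infty\to L^2}\le C2^{j/2}\alpha_j(n).
\end{equation}
We split $Q_n=Q_n^++Q_n^-$, where
\[
Q_n^+=\sum_jE_jQ_nE_{\le j},\qquad Q_n^-=\sum_jE_{<j}Q_nE_j.
\]

\subsection{The Neumann series}
Let $\XX=L^1$ in case (a) and $\XX=H^{-1/2}$ in case (b).

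\begin{prop}\label{neumann}
If $\kappa(w)<\infty$, the operators $Q_n^\pm:H^{1/2}\to H^{-1/2}$ are uniformly bounded. Under {\rm(a)} or {\rm(b)}, there are $N$ and $m$ such that
\[
\|Q_nR\|_{\XX\to\XX}\le C,\qquad\|(Q_nR)^N\|_{\XX\to\XX}\le\tfrac12,\qquad|n|>m.
\]
Moreover, $\|RQ_nR\|_{\XX\to\HH}\to0$ as $|n|\to\infty$.
\end{prop}

\begin{proof}
In case (a), $\|Q_n\|_{L^\infty\to L^1}\le\|q\|_{L^1}$. By \eqref{saw}, \eqref{finite} and the density of trigonometric polynomials in $L^1$,
\begin{equation}\label{L1}
\|RQ_nR\|_{L^1\to L^\infty}\to0.
\end{equation}
So we can take $N=2$.

Now let $\kappa(w)<c'<c$, with $c<1/4$ in case (b). Let $\Lambda$ be the multiplication by $\jb k^{-1/2}$, and put
\[
K_\pm=\Lambda Q_n^\pm\Lambda,\qquad K=K_++K_-,\qquad S=\Lambda^{-2}R.
\]
Then $Q_nR$ on $H^{-1/2}$ is unitarily equivalent to $KS$ on $\ell^2$.

\emph{Step 1: the triangular parts.} Let
\[
\theta_j(n)^2=\max_{|l|\le2^j}\sum_{k\in B_j}\frac{|w_n(k+l)|^2}{\jb k}\le2\alpha_j(n)^2.
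\]
The sum $\sum_{k\in B_j}\jb k^{-1}$ is at most $2\log2$ for $j\ge1$, and equals $3$ for $j=0$. By the Minkowski and Cauchy--Schwarz inequalities,
\begin{equation}\label{prehardy}
\|E_jK_+f\|\le\theta_j(n)\sum_{|l|\le2^j}\frac{|f(l)|}{\jb l^{1/2}}
\le\theta_j(n)\Big(\sqrt{2\log2}\sum_{i\le j}\|E_if\|+\|f\|\Big).
\end{equation}
The same bound holds for the adjoint of $K_-$. Recall Hardy's inequality
\[
\sum_{j\ge0}\Big(\frac1{j+1}\sum_{i\le j}x_i\Big)^2\le4\sum_{j\ge0}x_j^2.
\]
Since $\theta_j(n)\le C/(j+1)$, it shows that $K_\pm$ are bounded uniformly in $n$.

Let $N_j=\lfloor2^j/j^4\rfloor$. For large $j$, all but $N_j$ terms of $|w|$ are at most $c'/\log N_j$. Therefore, for $j\ge j_0$ and all $n$,
\[
\theta_j(n)^2\le Cj^{-4}+2\log2\,\Big(\frac{c'}{\log N_j}\Big)^2\le\frac1{2\log2}\Big(\frac{2c}{j+1}\Big)^2.
\]
For $j<j_0$, the final bound holds once $|n|$ is large, because $\theta_j(n)\to0$. Now \eqref{prehardy} and Hardy's inequality give $\|K_\pm\|\le4c+C\eta_n$ for large $|n|$.

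We have $S(k)=\sgn k+O(\jb k^{-1})$. Also, by dominated convergence,
\[
\|K_\pm\Lambda\|_{\Sp_2}^2+\|\Lambda K\|_{\Sp_2}^2\le C\sum_l\jb l^{-2}\eta_{n+\lfloor l/2\rfloor}^2\to0.
\]
Hence $\limsup_{|n|\to\infty}\|K_\pm S\|\le4c$, and $\|RQ_nR\|_{H^{-1/2}\to\HH}\le C\|\Lambda K\|\to0$.

\emph{Step 2: the mixed product.} For $j\ge0$, $j'\ge1$ and $i=\min\{j,j'-1\}$,
\[
E_jK_+SK_-E_{j'}=\Lambda E_jQ_{n,j}\,(RE_{\le i})\,Q_{n,j'}E_{j'}\Lambda.
\]
We estimate this along the chain $L^2\to L^1\to L^\infty\to L^2$. By \eqref{Qj} and \eqref{saw}, its norm is at most $C\alpha_j(n)\alpha_{j'}(n)$. Since $K_-E_0=0$, we conclude that
\[
\|K_+SK_-\|\le C\eta_n^2\to0.
\]

\emph{Step 3.} Expand $(K_+S+K_-S)^N$. Every term other than $(K_-S)^i(K_+S)^{N-i}$, $0\le i\le N$, contains the factor $K_+SK_-$. Thus
\[
\limsup_{|n|\to\infty}\|(KS)^N\|\le(N+1)(4c)^N.
\]
If $4c<1$, this is less than $1/2$ for large $N$.
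\end{proof}

The operator $R$ maps $\XX$ isomorphically onto the periodic absolutely continuous functions in case (a), and onto $H^{1/2}$ in case (b). Both spaces embed compactly in $\HH$. Hence, for $|n|>m$, the contour $n+\gamma$ lies in the resolvent set of $\wL$, and the resolvent is compact. Up to the shift by $n$, it is
\begin{equation}\label{res}
R(I-Q_nR)^{-1}=\sum_{j\ge0}R(Q_nR)^j=R+RQ_nR(I-Q_nR)^{-1}.
\end{equation}
Let $\wP_n$ be the Riesz projection of $\wL$ for the contour $n+\gamma$. By \eqref{res} and Proposition \ref{neumann},
\begin{equation}\label{close}
\|\wP_n-P_n\|\to0.
\end{equation}

\begin{rem}\label{natural}
If (a) and (b) both hold, the two definitions of $\wL$ agree, since both resolvents are given by the series \eqref{res}. For the same reason, $L$ agrees with the operator of \cite{MS} in the setting of that paper.

In case (b), our bounds depend only on a majorant of $|w|$. If $w$ is truncated to $|k|\le\nu$, the corresponding operators $K$, and hence $(I-KS)^{-1}$, converge strongly as $\nu\to\infty$. Since $\Lambda$ is compact, $\wL$ is the norm resolvent limit of these operators with smooth coefficients.
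\end{rem}

\section{Construction of the similarity transform}\label{final}

Assume (a) or (b). We increase $m$ whenever necessary. For $|n|>m$ define
\[
u_n=R(I-Q_nR)^{-1}w_n,\qquad\text{so that}\qquad u_n=Rw_n+RQ_nu_n.
\]
Applying \eqref{res} to sequences supported at $0$, we find the blocks of the resolvent:
\begin{equation}\label{column}
\big((\wL-n-\zeta)^{-1}\big)_{n+k,n}=(\delta_{k0}I+u_n(k))(T-\zeta)^{-1}.
\end{equation}
In case (a), \eqref{L1} applied to constants gives $\|Rw_n\|_{L^\infty}\to0$, and therefore
\begin{equation}\label{ua}
\|Q_nu_n\|_{L^1}=\|(I-Q_nR)^{-1}Q_nRw_n\|_{L^1}\to0.
\end{equation}
In case (b), Proposition \ref{neumann} and the Cauchy--Schwarz inequality give
\begin{equation}\label{ub}
\|u_n\|_{H^{1/2}}\le C\eta_n,\qquad|(Q_nu_n)(k)|\le C\eta_{n+\lfloor k/2\rfloor}\,\eta_n.
\end{equation}

\begin{prop}\label{compact}
The operator $[u_n]$ is compact, and its norm is bounded uniformly in $\zeta\in\gamma$.
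\end{prop}

\begin{proof}
Lemma \ref{linear} takes care of $[Rw_n]$. In case (a), the rest follows from \eqref{ua} and Lemma \ref{carleson}. In case (b), write
\[
u_n=Rw_n+RQ_n^-u_n+v_n,\qquad v_n=RQ_n^+u_n.
\]

\emph{Step 1: the term $RQ_n^-u_n$.} We have $Q_n^-u_n=\sum_jE_{<j}Q_{n,j}E_ju_n$. By \eqref{Qj} and \eqref{ub},
\[
\sum_j\|Q_{n,j}E_ju_n\|_{L^1}\le C\sum_j\alpha_j(n)2^{j/2}\|E_ju_n\|_{\ell^2}\le C\eta_n^2.
\]
So $[RQ_n^-u_n]$ is compact by Lemma \ref{carleson}. By \eqref{saw} and \eqref{J}, we also have $\|E_{\le j}RQ_n^-u_n\|_{L^\infty}\le C/J_n$ for all $j$.

\emph{Step 2: the high frequencies of $v_n$.} Since $\|v_n\|_{H^{1/2}}\le C$, we have
\[
\sum_n\|v_n-E_{\le J_n}v_n\|_{\ell^2}^2\le C\sum_n2^{-J_n}<\infty.
\]
Thus $[v_n-E_{\le J_n}v_n]$ is Hilbert--Schmidt.

\emph{Step 3: the low frequencies of $v_n$.} Put
\[
\beta_j(n)=\|E_{\le j}u_n\|_{L^\infty},\qquad\xi_j(n)=\max_{i\le j}\|E_{\le i}Rw_n\|_{L^\infty}.
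\]
Since $E_jv_n=RE_jQ_{n,j}E_{\le j}u_n$, the bounds \eqref{Qj} and \eqref{J} give
\[
\|E_jv_n\|_{L^\infty}\le C2^{j/2}\|E_jv_n\|_{\ell^2}\le C\beta_j(n)/J_n.
\]
Together with Step 1, this yields
\[
\beta_j(n)\le\xi_j(n)+\frac C{J_n}+\frac C{J_n}\sum_{i\le j}\beta_i(n).
\]
For large $|n|$, the term $i=j$ can be absorbed on the left. The discrete Gronwall inequality then gives $\beta_j(n)\le C(\xi_j(n)+J_n^{-1})$ for $j\le J_n$. Hence
\begin{equation}\label{low}
\|E_jv_n\|_{\ell^2}^2\le C2^{-j}J_n^{-2}\big(\xi_j(n)^2+J_n^{-2}\big),\qquad j\le J_n.
\end{equation}

For $l\ge0$ and $0\le j<2^{l+1}$, let $Z_{l,j}$ be the finite set of those $|n|>m$ with $2^l\le J_n<2^{l+1}$ and $J_n\ge j$. Let $\mathcal V_{l,j}$ consist of the columns $n\in Z_{l,j}$ of $[E_jv_n]$. The entries of this matrix vanish at distance more than $2^j$ from the diagonal. Therefore
\[
\|\mathcal V_{l,j}\|^2\le C\sup_\Delta\sum_{n\in\Delta\cap Z_{l,j}}\|E_jv_n\|_{\ell^2}^2,
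\]
where $\Delta$ runs over the intervals of $2^j$ consecutive integers.

Suppose $n_0\in\Delta\cap Z_{l,j}$, and let $\widetilde w$ be the restriction of $w$ to $|k-2n_0|\le2^{j+2}$. For $n\in\Delta$ we have $\xi_j(n)\le C\,\mathcal C\widetilde w(2n)$. By Lemma \ref{carleson} and \eqref{J},
\[
2^{-j}\sum_{n\in\Delta}\xi_j(n)^2\le C\alpha_{j+1}(n_0)^2\le C4^{-l}.
\]
Now \eqref{low} gives $\|\mathcal V_{l,j}\|\le C4^{-l}$. So $[E_{\le J_n}v_n]=\sum_l\sum_{j<2^{l+1}}\mathcal V_{l,j}$ is a norm convergent series of finite rank operators.
\end{proof}

The last step is a variant of the Bari--Markus construction; compare \cite[Section 2]{DM12}.

\begin{proof}[Proof of Theorem \ref{main}]
The entries of $[u_n]$ are continuous in $\zeta$. By Proposition \ref{compact} and Pettis' theorem, $\zeta\mapsto[u_n]$ is Bochner integrable in $\Sp_\infty$. Thus, by \eqref{column},
\begin{equation}\label{F}
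F:=\sum_{|n|>m}\wP_nP_n=I-P_{(m)}-\frac1{2\pi i}\int_\gamma[u_n](T-\zeta)^{-1}d\zeta
\end{equation}
differs from $I$ by a compact operator. Transposing the series \eqref{res} replaces $T$ and $w(k)$ by their transposes, which does not affect our estimates. Hence $F'=\sum_{|n|>m}P_n\wP_n$ is bounded as well.

By \eqref{close}, we may assume $\|\wP_n-P_n\|\le1/2$ for $|n|>m$. Then $\wP_n$ maps $\HH_n$ bijectively onto $\Ran\wP_n$. The operator $D_n=P_n\wP_nP_n$ is invertible on $\HH_n$ with $\|D_n^{-1}\|\le2$, and $\wP_n=\wP_nD_n^{-1}P_n\wP_n$. Let $D=\bigoplus_{|n|>m}D_n$. Since $\wP_n\wP_{n'}=0$ for $n\ne n'$, we have $F'F=D$ on $\HH_{(m)}^\perp$. It follows that $\ker F=\HH_{(m)}$, and that
\[
\Pi=FD^{-1}F'=\sum_{|n|>m}\wP_n
\]
is a bounded projection onto $\Ran F$. The series converges strongly, so $\Pi$ commutes with the resolvent of $\wL$.

The operator $F$ is Fredholm of index zero, whence $\dim\ker\Pi=\dim\HH_{(m)}$. Choose an isomorphism $F_0:\HH_{(m)}\to\ker\Pi$ and set
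\[
I+U=F_0P_{(m)}+F.
\]
Then $U$ is compact and $I+U$ is invertible. It maps $\HH_{(m)}$ and $\HH_n$ onto $\ker\Pi$ and $\Ran\wP_n$, which are invariant under the resolvent of $\wL$. So $(I+U)^{-1}\wL(I+U)$ has a block diagonal resolvent, and it is the orthogonal direct sum of its blocks. Write it as $A-V$.

For $|n|>m$ we have $P_n(\wL-n)\wP_nP_n=D_n(T-V_n)$. Integrate \eqref{column} with $k=0$ against $1$ and against $\zeta$. This gives $D_n=I+O(\epsilon_n)$ and $D_n(T-V_n)=T+O(\epsilon_n)$, where $\epsilon_n=\int_\gamma|u_n(0)||d\zeta|$. Hence
\begin{equation}\label{V}
|V_n|\le C\int_\gamma|u_n(0)|\,|d\zeta|.
\end{equation}
By \eqref{ua} or \eqref{ub}, this tends to zero. So $V$ is compact, and the direct sum has domain $H^1$.
\end{proof}

\section{The Schatten class of the transform}\label{secschatten}

In this section we prove Theorem \ref{schatten}.

\subsection{Sufficiency}
Let $w\in\ell^r$. It suffices to bound $\|[u_n]\|_{\Sp_r}$ uniformly in $\zeta$, for large $m$. Indeed, \eqref{F} then gives $U\in\Sp_r$. The diagonal of an operator in $\Sp_r$ lies in $\ell^r$, so \eqref{V} gives $V\in\Sp_r$. By Lemma \ref{linear}, only $[RQ_nu_n]$ has to be estimated.

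Fix $1<\rho<\min\{r,r'\}$ and $2\le s<\infty$ with $1+1/s\le1/r+1/\rho$; then $s>r$. Let $d_n=\|\jb k^{-1}w_n\|_{\ell^\rho}$. Since $d_n^\rho=(|w|^\rho*\jb\cdot^{-\rho})(2n)$, we have $(d_n)\in\ell^r$. Young's inequality gives $\|Q_nRw_n\|_{\ell^s}\le Cd_n$.

The operator $R$ maps $\ell^s$ to $\ell^1$, and $\|Q_n\|_{\ell^1\to\ell^s}\le\|w\|_{\ell^r}$. By \eqref{finite} and density, $\|(Q_nR)^2\|_{\ell^s\to\ell^s}\to0$. So, for large $|n|$, the series $Q_nu_n=\sum_{j\ge1}(Q_nR)^jw_n$ converges in $\ell^s$, and its norm is at most $Cd_n$. By H\"older's inequality,
\[
\Big|\sum_kf(n+k)(RQ_nu_n)(k)\Big|\le Cd_n\Big(\sum_k\frac{|f(n+k)|^{s'}}{\jb k^{s'}}\Big)^{1/s'}.
\]
Since $1<s'\le2$, the last factor has $\ell^2$ norm at most $C\|f\|_{\ell^2}$. Thus $[RQ_nu_n]$ is the product of a uniformly bounded operator and ${\rm diag}(d_n)\in\Sp_r$. This proves (1).

\subsection{Recovering the symbol}
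Let $(U,V)$ be any diagonalizing pair. Since $V_n\to0$, the Riesz projection of $A-V$ for $n+\gamma$ equals $P_n$ when $|n|$ is large. Then $\wP_n=(I+U)P_n(I+U)^{-1}$, and the blocks $Y_{n,k}=(\wP_n)_{n+k,n}$ satisfy
\begin{equation}\label{YU}
|Y_{n,k}|\le C|U_{n+k,n}|,\qquad k\ne0.
\end{equation}
For $k\ne0$ and a continuous matrix function $\phi$ on $\gamma$, put
\[
\Psi_k\phi=(k+T)Y-YT,\qquad Y=-\frac1{2\pi i}\int_\gamma R(k)\phi(\zeta)(T-\zeta)^{-1}d\zeta.
\]
Then $|\Psi_k\phi|\le C\max|\phi|$ uniformly in $k$. If $\phi$ is constant, then
\[
\Psi_k\phi=-\frac1{2\pi i}\int_\gamma\big(\phi(T-\zeta)^{-1}-R(k)\phi\big)d\zeta=\phi.
\]
Therefore \eqref{column} gives
\begin{equation}\label{recover}
w(2n+k)+\Psi_k\big((Q_nu_n)(k)\big)=(k+T)Y_{n,k}-Y_{n,k}T.
\end{equation}

Fix $l\in\ZZ$ and take $k=l-2n$. By \eqref{ua} or \eqref{ub}, $\|Q_nu_n\|_{\ell^\infty}\to0$. So \eqref{YU} and \eqref{recover} imply
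\[
|w(l)|-o(1)\le C|n|\,|U_{l-n,n}|.
\]
If $U\in\Sp_1$, then $\sum_n|U_{l-n,n}|<\infty$, which forces $w(l)=0$. If $w=0$, we can take $U=V=0$. This proves (3).

For the rest of the section, $U\in\Sp_r$ and $k\in\{1,2\}$. By \eqref{YU}, the right side of \eqref{recover} is then in $\ell^r$ as a function of $n$.

\subsection{Necessity when $\kappa(w)=0$}
Since $\eta_{n+1}\asymp\eta_n$, it follows from \eqref{ub} and \eqref{recover} that
\begin{equation}\label{boot}
|w(2n+1)|+|w(2n+2)|\le b_n+C\eta_n^2,\qquad(b_n)\in\ell^r.
\end{equation}
Put $\delta_j=\sup_{i\ge j}(i+1)a_i$. Then $\delta_j\to0$, because $\kappa(w)=0$. We have $\eta_n^2\le(j+1)\mu(n)^2+\sum_{i>j}a_i^2$. By \eqref{mu}, $\eta_n^2\le C\delta_j^2/(j+1)$ for all but $2^j$ values of $n$. Likewise, $b_n\le C2^{-j/r}$ for all but $2^j$ values. Hence
\[
w^*(2^{j+3})\le C2^{-j/r}+C\delta_j^2/(j+1).
\]
Insert this into $a_i^2\le C2^{j-i}+8w^*(2^{j+3})^2$ with $j=\lfloor i/2\rfloor$. We obtain $\delta_{2j}\le C(2^{-\varepsilon j}+\delta_j^2)$ for some $\varepsilon>0$.

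The numbers $x_j=\delta_j+2^{-\varepsilon j/2}$ decrease to zero and satisfy $x_{2j}\le C_1x_j^2$. Choose $j_0\ge1$ with $C_1x_{j_0}\le1/2$. Then $C_1x_{2^ij_0}\le2^{-2^i}$, so $x_j$ decays exponentially. Thus $w^*(k)$ decays like a power of $k$, and $w\in\ell^s$ for some $s<\infty$.

By Young's inequality, $w\in\ell^s$ implies $(\eta_n^2)\in\ell^t$ for every $t>\max\{1,s/2\}$. So \eqref{boot} improves $s$ to $\max\{r,2s/3\}$. After finitely many steps we reach $w\in\ell^r$.

\subsection{Necessity when $P\in L^1$}
We first reduce to the case of small $\|q\|_{L^1}$. Write $q=q^0+q^1$, where $q^0$ is a trigonometric polynomial and $\|q^1\|_{L^1}$ is small. The resolvents \eqref{res} for $q$ and $q^1$ differ by
\[
(I-RQ_n^1)^{-1}\,RQ_n^0R\,(I-Q_nR)^{-1}.
\]
By \eqref{finite}, this is $O(\log|n|/|n|)$ as an operator from $L^1$ to $L^\infty$. So $(Y_{n,k})_n$ stays in $\ell^r$ when $q$ is replaced by $q^1$, while only finitely many terms of $w$ change.

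Assume, then, that $\|q\|_{L^1}$ is small. Define a linear operator on sequences by
\[
(\mathcal Tv)(2n+k)=\sum_{j\ge1}\Psi_k\big(((Q_nR)^jv_n)(k)\big),\qquad v_n=v(2n+\cdot),\quad k=1,2.
\]
By \eqref{recover}, $w+\mathcal Tw\in\ell^r$. Let $\mathcal G_x$ be the multiplication by the periodic function $g_\zeta(-x-\cdot)$, regarded as an operator on Fourier coefficients. Then $((Q_nR)^jv_n)(k)$ is the average over $x_1,\dots,x_j\in[0,2\pi]$ of
\[
e^{-ikx_1-2in(x_1+\dots+x_j)}\,q(x_1)g_\zeta(-x_1-x_2)q(x_2)\cdots q(x_j)\,(\mathcal G_{x_j}v)(2n).
\]
The operators $\mathcal G_x$ are uniformly bounded on $L^1$ and, by \eqref{stechkin}, on $\ell^r$. Modulating a sequence, shifting it, and restricting it to even indices are contractions on both spaces. So $\mathcal T$ has norm at most $\sum_{j\ge1}(C\|q\|_{L^1})^j\le1/2$ on both, and hence on the sum $L^1+\ell^r$. Thus $I+\mathcal T$ is injective on the sum and maps $\ell^r$ onto itself. It follows that $w\in\ell^r$, and Theorem \ref{schatten} is proved. \qed

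\section{Sharpness of the threshold}\label{secsharp}

Here $M=I$ and $p_1=p_4=0$. By \eqref{wper}, potentials correspond to sequences $v$ of off-diagonal matrices. We write $\wL(v)$ for the operator \eqref{formsum} with symbol $v$. The idea is that a potential with coefficients $c/\log|k|$ amplifies a narrow bump by roughly the $4c$-th power of a logarithm.

\begin{lem}\label{block}
Let $\tau\in\RR$, $c,\varepsilon>0$ and $\nu_0\ge2$. There are finitely supported sequences $v',v''$ of off-diagonal matrices such that $\wL(v'+v'')$ has an eigenvalue $\lambda$ with $|\lambda-i\tau|<1$, and
\[
|v'(k)|\le\frac c{\log\max\{|k|,\nu_0\}},\qquad\|v''\|_{L^1}\le\varepsilon.
\]
If $c>1/4$, we can also achieve $|v''(k)|\le\varepsilon/\log\max\{|k|,\nu_0\}$.
\end{lem}

\begin{proof}
Let $\nu\ge\nu_0$ be a large integer, $N=2^\nu$ and $\vartheta=-2\tanh\pi\tau$. Put
\[
\varphi(x)=2c\sum_{k=\nu}^N\frac{\cos kx}{k\log k},\qquad b=\vartheta e^{-2\varphi(0)},\qquad\psi=bN^2\chi_{[0,N^{-2}]}.
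\]
Take $P=i\varphi'\sigma_3\sigma_1+i\psi\sigma_1$, and let $v',v''$ be the symbols of the two summands. Then $|v'(k)|=c/\log|k|$ for $\nu\le|k|\le N$, and $v'(k)=0$ otherwise.

As $\nu\to\infty$, we have $\varphi(0)=2c\log(\log N/\log\nu)+o(1)$. Hence
\[
\|v''\|_{L^1}=|b|=O\big((\nu^{-1}\log\nu)^{4c}\big)\to0.
\]
Since $|v''(k)|\le|b|\min\{1,N^2/\jb k\}$, we also have
\[
|v''(k)|\log\max\{|k|,\nu_0\}\le2|b|\log N.
\]
This tends to zero if $4c>1$.

The matrices $\sigma_3$ and $\sigma_3\sigma_1$ anticommute with $\sigma_1$. So the periodic substitution $y=e^{\varphi\sigma_1}z$ turns $Ly=\lambda y$ into
\[
z'=\big(-i\lambda\sigma_3e^{2\varphi\sigma_1}+\psi\sigma_3\sigma_1e^{2\varphi\sigma_1}\big)z.
\]
For $0<|x|\le\pi$, the partial sums of $\sum k^{-1}\cos kx$ are $O(\log(2\pi/|x|))$. Summation by parts gives $|\varphi(x)|\le C\log(2\pi/|x|)/\log\nu$. By dominated convergence, $e^{2\varphi\sigma_1}\to I$ in $L^1$.

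On $[0,N^{-2}]$ we have $\varphi=\varphi(0)+O(1/N)$, and $\varphi(0)\to\infty$. Therefore, on this interval,
\[
\psi\sigma_3\sigma_1e^{2\varphi\sigma_1}=N^2(\vartheta\mathcal N+o(1)),\qquad\mathcal N=\tfrac12\sigma_3(I+\sigma_1),\quad\mathcal N^2=0.
\]
By Gronwall's inequality, the monodromy matrix $Z_\nu(\lambda)$ converges to $e^{-2\pi i\lambda\sigma_3}(I+\vartheta\mathcal N)$, locally uniformly in $\lambda$.

Since $\det Z_\nu=1$, the periodic eigenvalues are the zeros of $\operatorname{tr}Z_\nu-2$. The limit of this function is $2\cos2\pi\lambda-i\vartheta\sin2\pi\lambda-2$, which vanishes at $i\tau$ but not identically. By Hurwitz's theorem, for large $\nu$ there is an eigenvalue within $1/2$ of $i\tau$.

Finally, replace $\psi$ by a Fej\'er mean of high order. This makes $v''$ finitely supported and preserves the bounds. Since the means converge in $L^1$, an eigenvalue remains within $1$ of $i\tau$.
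\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\|v\|_\#$ be the norm, from $H^{1/2}$ to $H^{-1/2}$, of the Hankel operator with symbol $v$. For finitely supported $v$ we have three facts.
\begin{enumerate}
\item[(i)] $\wL(v(\cdot-2n))$ is unitarily equivalent to $\wL(v)+n$.
\item[(ii)] $\|v(\cdot-2n)\|_\#=O(|n|^{-1/2})$ as $|n|\to\infty$.
\item[(iii)] Suppose $\wL(v)$ has an eigenvalue in an open disc. Then there is $\delta>0$ such that $\wL(\widetilde v)$ has compact resolvent and an eigenvalue in this disc whenever $\|\widetilde v-v\|_\#<\delta$.
\end{enumerate}
The first two are immediate. For (iii), take a small circle around the eigenvalue, inside the disc and the resolvent set. For $\lambda$ on the circle, $A-Q-\lambda:H^{1/2}\to H^{-1/2}$ is injective and Fredholm of index zero, hence invertible. Its inverse, and so the Riesz projection, depend continuously on the symbol in the norm $\|\cdot\|_\#$.

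For $s=1,2,\dots$, let $v_s=v_s'+v_s''$ be given by Lemma \ref{block} with
\[
\tau_s=(-1)^ss,\qquad c_s=\tfrac14+\tfrac1s,\qquad\varepsilon_s=2^{-s},\qquad\nu_0=e^s.
\]
We choose integers $n_s$ inductively. Put $w^0=0$ and $w^s=w^{s-1}+v_s(\cdot-2n_s)$, and let $\mathcal D_s$ be the open unit disc centered at $n_s+i\tau_s$. We have $w^s(\cdot+2n_s)=v_s+w^{s-1}(\cdot+2n_s)$. So, by (i)--(iii), $\wL(w^s)$ has an eigenvalue in $\mathcal D_s$ if $n_s$ is large. Let $\delta_s$ be the number given by (iii) for $w^s$ and $\mathcal D_s$, and let $\delta_0=1$. We take $n_s$ so large that, in addition, the shifted supports of $v_s',v_s''$ miss all the earlier ones, and
\[
\|w^s-w^{s-1}\|_\#<2^{-s}\min_{i<s}\delta_i,\qquad\|w^s-w^{s-1}\|_{H^{-1/s}}<2^{-s}.
\]
The limit $w=\lim w^s$ lies in every Sobolev space of negative order, and $\|w-w^s\|_\#<\delta_s$. Hence $\wL(w)$ has compact resolvent and an eigenvalue in each $\mathcal D_s$.

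It remains to compute $\kappa(w)$. Let $c_s'=c_s+\varepsilon_s<2$. If $|v_s(k)|>t$, then $s<2/t$ and $|k|<e^{c_s'/t}$. So, for each $s_0$,
\[
\#\{k:|w(k)|>t\}\le C(s_0)+6t^{-1}e^{c_{s_0}'/t},\qquad t>0.
\]
This gives $\kappa(w)\le c_{s_0}'$, and hence $\kappa(w)\le1/4$. Theorem \ref{main} excludes strict inequality.

For the last assertion, repeat the construction with $c_s=1/s$. The same count shows that $w'=\sum v_s'(\cdot-2n_s)$ has $\kappa(w')=0$, while $w''=\sum v_s''(\cdot-2n_s)$ has $\|w''\|_{L^1}\le1$.
\end{proof}

\section{The spectrum, spectral decompositions and the $C_0$-group}\label{secgroup}

\begin{cor}\label{cons}
Assume {\rm(a)} or {\rm(b)} and let $r=\infty$; or assume $w\in\ell^r$ with $1<r<\infty$.
\begin{enumerate}
\item Up to a finite set, $\sigma(L)=\bigcup_{|n|>m}(n+\sigma(T-V_n))$, where $V_n\to0$ and $(V_n)\in\ell^r$. The subspaces $W\ker\Pi$ and $W\Ran\wP_n$, $|n|>m$, form a Riesz basis of subspaces. If $T$ has distinct eigenvalues, there is a Riesz basis of root vectors of $L$.
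\item The spectral decompositions of $\wL$ and $A$ are equiconvergent in $\Sp_r$:
\[
\lim_{N\to\infty}\ \sup_{\Omega\subset\{|n|>N\}}\Big\|\sum_{n\in\Omega}(\wP_n-P_n)\Big\|_{\Sp_r}=0.
\]
\item The operator $iL$ generates a $C_0$-group, and $W^{-1}e^{itL}W-e^{itA}\in\Sp_r$ for all $t\in\RR$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the diagonalizing pair $U,V\in\Sp_r$ constructed above. The first two claims of (1) are read off the blocks. If $T$ has distinct eigenvalues, the matrices $T-V_n$ with large $|n|$ have uniformly conditioned eigenbases, which gives the third.

For (2), let $P_\Omega=\sum_{n\in\Omega}P_n$. The sum equals $(UP_\Omega-P_\Omega U)(I+U)^{-1}$, and both $U(I-P_{(N)})$ and $(I-P_{(N)})U$ tend to zero in $\Sp_r$.

For (3), note that $A-V$ is a bounded perturbation of a self-adjoint operator. Hence
\[
e^{itL}=W(I+U)e^{it(A-V)}(I+U)^{-1}W^{-1}
\]
is a $C_0$-group. For fixed $t$, the blocks of $e^{it(A-V)}-e^{itA}$ are $O(|V_n|)$.
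\end{proof}

For Dirichlet conditions with $p_1=p_4=0$, the eigenvalues of $T$ are $0$ and $1/2$. So part (1) contains the Riesz basis theorem of \cite{MS} and the extension to $\ell^r$ suggested there.

\begin{rem}
Two points remain open. We have shown that $1/4$ is optimal for periodic conditions, and hence for Theorem \ref{main} as stated, but we have not found the best constant for each individual matrix $M$. Also, we have not proved the converse in Theorem \ref{schatten}(2) for non-summable potentials with $0<\kappa(w)<1/4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDS} A.~G. Baskakov, A.~V. Derbushev, A.~O. Shcherbakov, \emph{The method of similar operators in the spectral analysis of non-self-adjoint Dirac operators with non-smooth potentials}, Izv. Math. 75 (2011), 445--469.

\bibitem{BKU} A.~G. Baskakov, I.~A. Krishtal, N.~B. Uskova, \emph{General Dirac operators as generators of operator groups}, arXiv:1806.10831.

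\bibitem{BS} C.~Bennett, R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BB} A.~Bonami, J.~Bruna, \emph{On truncations of Hankel and Toeplitz operators}, Publ. Mat. 43 (1999), 235--250.

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{DM10} P.~Djakov, B.~Mityagin, \emph{Bari--Markus property for Riesz projections of 1D periodic Dirac operators}, Math. Nachr. 283 (2010), 443--462.

\bibitem{DM12} P.~Djakov, B.~Mityagin, \emph{Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions}, Indiana Univ. Math. J. 61 (2012), 359--398.

\bibitem{EG} R.~E. Edwards, G.~I. Gaudry, \emph{Littlewood--Paley and Multiplier Theory}, Springer, 1977.

\bibitem{KM} T.~Kappeler, J.-C. Molnar, \emph{On the well-posedness of the defocusing mKdV equation below $L^2$}, SIAM J. Math. Anal. 49 (2017), 2191--2219.

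\bibitem{LT} M.~Lacey, C.~Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. 149 (1999), 475--496.

\bibitem{LM16} A.~A. Lunyov, M.~M. Malamud, \emph{On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators}, J. Math. Anal. Appl. 441 (2016), 57--103.

\bibitem{LM20} A.~A. Lunyov, M.~M. Malamud, \emph{Stability of spectral characteristics and Bari basis property of boundary value problems for $2\times2$ Dirac type systems}, arXiv:2012.11170.

\bibitem{MS} B.~Mityagin, P.~Siegl, \emph{Eigensystems of Dirac operators with singular potentials}, arXiv:2608.00865.

\bibitem{Po} J.~P\"oschel, \emph{Hill's potentials in weighted Sobolev spaces and their spectral gaps}, Math. Ann. 349 (2011), 433--458.

\bibitem{SaSa15} A.~M. Savchuk, I.~V. Sadovnichaya, \emph{The Riesz basis property with brackets for Dirac systems with summable potentials}, Contemp. Math. Fundam. Directions 58 (2015), 128--152.

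\bibitem{SaSa19} A.~M. Savchuk, I.~V. Sadovnichaya, \emph{On the existence of an operator group generated by the one-dimensional Dirac system}, Trans. Moscow Math. Soc. 80 (2019), 235--250.

\bibitem{SaSh} A.~M. Savchuk, A.~A. Shkalikov, \emph{The Dirac operator with complex-valued summable potential}, Math. Notes 96 (2014), 777--810.

\end{thebibliography}

\end{document}
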